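\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage{booktabs,tabularx}
\newcolumntype{Y}{>{\raggedright\arraybackslash}X}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\K}{\mathcal K}

\title{\Large Which Communication Regimes Does Optimal Public Information Skip?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal designs a public study that shifts the expected bias of a cheap-talk adviser. Jain and Roy (2026) show that the optimal study can induce two distant communication regimes and skip those in between. Their theorem takes a uniform type and two conflict states lying in particular windows. We remove these restrictions in turn. With two states we solve the problem in closed form for every support, prior and forecasting weight, which gives the exact range of their conclusion. With an arbitrary prior we describe all optimal studies, prove that the optimum is essentially unique when the prior has no atoms, and find the sharp bound on the gain over full revelation. With an arbitrary smooth positive type density and small conflicts, the sign of an explicit index decides the outcome. If it is positive, the skipping theorem holds. If it is negative, no optimal study skips a regime under any prior. Both signs occur among truncated exponential densities.
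\end{abstract}

\section{Introduction}

A published forecast affects the advice that follows it. Suppose a transport ministry must size a new road, and only the local authority knows the site. The authority wants a larger road than the ministry does, and the gap grows with expected traffic. A traffic study therefore sets the bias with which the authority will speak, and with it the number of credible messages the authority can send. A range of biases with the same number of messages is a \emph{communication regime}. This paper asks which regimes an optimal study uses.

\paragraph{The starting point.} The problem is due to \citet{JR}. Their main theorem (Theorem 4.4) gives sufficient conditions for the optimal study to have two imperfectly revealing reports, which induce $n$ and $m$ messages and no number in between. The expert's type is uniform, the conflict takes two values, each value lies in a specified window, and the prior mean lies between the two reports. Outside these conditions they solve the case in which the low conflict is zero and the forecasting weight is below one, give several partial extensions, and map the two-state problem numerically.

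\paragraph{What we do.} We prove three theorems.
\begin{itemize}[leftmargin=2.2em]
\item \emph{Two states.} Theorem~\ref{thm:binary} gives the optimal study for all parameter values. Apart from reports that reveal a state, only two regimes can ever be used, and the support alone determines which two. Corollary~\ref{cor:range} replaces the hypotheses of Jain and Roy with a necessary and sufficient condition.
\item \emph{Any prior.} By Theorem~\ref{thm:prior}, the pairs of reports found by Jain and Roy are the only pairs that can share a pooling interval, and the optimum is unique for every atomless prior. The only exception is a regime on which the principal's objective is constant. Proposition~\ref{prop:gain} gives the largest possible gain over full revelation for each forecasting weight. It is at most $1-\sqrt3/2\approx13.4\%$ of the loss.
\item \emph{Any smooth type density.} Theorem~\ref{thm:density} shows that at small conflicts skipping is governed by the sign of $c+D_f$. Here $c$ is the forecasting weight and $D_f$ is an explicit functional of the density $f$. The uniform density has $D_f=1/3$. The density proportional to $27^{-\theta}$ has $D_f<0$, and for small $c$ the skipping theorem is then reversed.
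\end{itemize}

\subsection{Related literature}

Table~\ref{tab:lit} compares our results with the closest ones we know.

\begin{table}[t]
\centering\small
\caption{Earlier results and their extensions}\label{tab:lit}
\renewcommand{\arraystretch}{1.25}
\begin{tabularx}{\textwidth}{@{}lYY@{}}
\toprule
Setting & \citet{JR} & This paper\\
\midrule
Two states & Sufficient conditions (Thm.~4.4, Prop.~A.1); zero low conflict with $c<1$ (Thm.~C.1) & Closed form for all parameters\\
General priors & A two-report solution stays optimal if it is feasible (Cor.~A.2) & Structure of every optimum; uniqueness\\
Size of the gain & Numerical map (Sec.~4.7) & Sharp bound over all priors\\
Type density & $C^2$-small perturbations of the uniform (Prop.~D.3) & All smooth positive densities, at small conflicts\\
\bottomrule
\end{tabularx}
\end{table}

\emph{Information design.} With two states we use concavification \citep{KG}. For atomless priors, \citet{KMS} and \citet{ABSY} show that some optimal signal induces at most two posterior means on each pooling interval, and \citet{DM} certify optimality with a price that is affine on such intervals. That structure is theirs. We identify the pairs that can occur in this model and deduce uniqueness.

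\emph{Cheap talk.} The communication game is that of \citet{CS}. With a uniform type, its value meets the optimal mediation value of \citet{GHPS} once in each regime. Jain and Roy use these touch points to show that silence can be improved on, and our two-state solution builds on that idea.

\emph{Small biases.} \citet{Dilme} approximates equilibria to first order in the bias for general priors and preferences, and we claim no novelty at that order. A term linear in the bias has the same mean under every study, however. The design problem depends on the second-order term and on the oscillation within regimes, which we derive. Our method adapts the formal invariants of backward error analysis \citep{HLW}.

\paragraph{Roadmap.} Sections~\ref{sec:model} and~\ref{sec:uniform} give the model and the value of advice. Sections~\ref{sec:binary}, \ref{sec:prior} and~\ref{sec:density} prove the three theorems. Section~\ref{sec:end} concludes, and the appendix derives the small-bias expansion.

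\section{Model}\label{sec:model}

\subsection{Players and timing}

We use the model of \citet{JR}. An expert observes a type $\theta$ with density $f$ on $[0,1]$. Nobody observes the conflict $B$, which is independent of $\theta$. It has distribution $F$ on $[L,H]$, where $0\le L<H$, and mean $\mu_0\in(L,H)$. For an action $a$, the losses of the principal and the expert are
\[
(a-\theta-\sqrt c\,B)^2\qquad\text{and}\qquad(a-\theta-\sqrt c\,B-B)^2,\qquad c\ge0 .
\]
The principal commits to a study of $B$. Both players see its report $z$, the expert sends a costless message, and the principal acts.

After the report, the players face the quadratic Crawford--Sobel game with bias $\mu_z=\E[B\mid z]$ \citep[Lemma 2.1]{JR}. As in that paper, they play the finest partition equilibrium. Let $-V(\mu)$ be the expected residual variance of $\theta$ in this equilibrium, with $V(0)=0$. The principal's expected loss is
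\begin{equation}\label{eq:loss}
\E\bigl[-V(\mu_z)+c\Var(B\mid z)\bigr]=c\,\E[B^2]-\E[W(\mu_z)],\qquad W(\mu)\equiv V(\mu)+c\mu^2 .
\end{equation}

\subsection{The design problem}

We identify a study with the distribution $\eta$ of $\mu_z$, and call the points of its support \emph{reports}. Uniqueness always refers to $\eta$. It is standard \citep[see][]{DM} that $\eta$ is feasible if and only if it lives on $[L,H]$, has mean $\mu_0$, and satisfies
\[
\Phi_\eta(u)\equiv\int_L^u\bigl(F(v)-\eta(v)\bigr)\,dv\ge0\qquad\text{for all }u\in[L,H],
\]
where $F$ and $\eta$ also denote distribution functions. The principal maximizes $\int W\,d\eta$. The feasible set is compact, so an optimum exists whenever $W$ is continuous.

If $B\in\{L,H\}$, every distribution on $[L,H]$ with mean $\mu_0$ is feasible. Let $T$ be a line supporting the concave envelope of $W$ on $[L,H]$ at $\mu_0$. A study is then optimal if and only if all its reports lie in $\{T=W\}$.

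\section{The Value of Advice with a Uniform Type}\label{sec:uniform}

Until Section~\ref{sec:density}, $\theta$ is uniform. For $j\ge1$ put
\[
t=1+3c,\qquad k_j=\frac{j^2-t}{3},\qquad \tau_j=\frac1{2j(j-1)},\qquad p_j=\frac1{2j^2},
\]
with $\tau_1=\infty$. The expert sends $j$ messages on the regime $I_j=[\tau_{j+1},\tau_j)$, whose interior contains the \emph{touch point} $p_j$. On $I_j$, $W$ equals
\begin{equation}\label{eq:branch}
W_j(\mu)=-\frac1{12j^2}-k_j\mu^2=Q(\mu)-\frac{j^2}{3}(\mu-p_j)^2,\qquad Q(\mu)\equiv\frac{t\mu^2-\mu}{3};
\end{equation}
see \citet[Section 3]{JR}. Since $W_{j+1}-W_j=\frac{2j+1}3(\tau_{j+1}^2-\mu^2)$, we have $W\ge W_j$ on $[0,\infty)$, with equality exactly on the closure $\bar I_j$. Also $W\le Q$, with equality at every touch point, and $Q$ is strictly convex.

Call an interval \emph{flat} if $t=j^2$ for some $j$ and the interval lies in $\bar I_j$. On a flat interval $W$ is constant.

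The tangent to $W_j$ at $\mu$ is the line
\begin{equation}\label{eq:tangent}
T_{j,\mu}(u)=W_j(u)+k_j(u-\mu)^2 .
\end{equation}
Let $\sigma_j=k_jp_j=(1-t/j^2)/6$, which is strictly increasing in $j$. For $n>m>\sqrt t$ define
\begin{equation}\label{eq:xy}
\sigma_{n,m}=\sqrt{\sigma_n\sigma_m},\qquad x_{n,m}=\frac{\sigma_{n,m}}{k_n}<p_n,\qquad y_{n,m}=\frac{\sigma_{n,m}}{k_m}>p_m .
\end{equation}
The points $x_{n,m}$ and $y_{n,m}$ are the two reports in the theorem of Jain and Roy.

\begin{lemma}[Comparing tangents]\label{lem:tangents}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item Let $n>m>\sqrt t$ and $\sigma>0$. The tangent to $W_m$ with slope $-2\sigma$ lies above, on or below the parallel tangent to $W_n$ according as $\sigma$ is above, equal to or below $\sigma_{n,m}$.
\item Let a line $T$ satisfy $T\ge W$ on an interval that is not flat. If $T=W$ at an interior point $\mu\in I_j$, then $j>\sqrt t$ and $T=T_{j,\mu}$. There are at most two such points. If there are two, they are $x_{n,m}$ and $y_{n,m}$ for some $n>m>\sqrt t$.
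\end{enumerate}
\end{lemma}

\begin{proof}
(i) The tangent to $W_j$ with slope $-2\sigma$ touches at $\sigma/k_j$ and has intercept $\sigma^2/k_j-1/(12j^2)$. The intercept for $m$ minus that for $n$ is $(k_n-k_m)(\sigma^2-\sigma_{n,m}^2)/(k_nk_m)$.

(ii) The quadratic $T-W_j$ is nonnegative near $\mu$ and zero at $\mu$. So $T=T_{j,\mu}$ and $k_j\ge0$. If $k_j=0$, then $W_j=T\ge W$ on the interval, which is therefore flat. Hence $k_j>0$, and distinct contact points lie in distinct regimes. By (i), contacts in regimes $n$ and $m$ force the slope to be $-2\sqrt{\sigma_n\sigma_m}$. Three distinct regimes cannot satisfy this pairwise.
\end{proof}

\section{Solving the Two-State Problem}\label{sec:binary}

In this section $B\in\{L,H\}$. Let $\K$ be the set of points of $[L,H]$ at which $W$ equals its concave envelope. We now compute $\K$.

\subsection{Two candidate intervals}

Put
\[
N=\bigl\lfloor(2L)^{-1/2}\bigr\rfloor,\qquad M=\bigl\lceil(2H)^{-1/2}\bigr\rceil,
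\]
with $N=\infty$ if $L=0$. Then $p_j\in[L,H]$ exactly when $M\le j\le N$. If there is no such $j$, then $M=N+1$. For $\sqrt t<j<\infty$ let
\[
J_j=\left[\,L+\sqrt{\frac{W(L)-W_j(L)}{k_j}},\ \ H-\sqrt{\frac{W(H)-W_j(H)}{k_j}}\,\right],
\]
which is empty if its ends are reversed. For all other $j$ let $J_j=\emptyset$. By \eqref{eq:tangent}, $J_j$ consists of the $\mu\in[L,H]$ for which $T_{j,\mu}\ge W$ at both $L$ and $H$.

Set $A_N=J_N$ and $A_M=J_M$, with two exceptions that apply only when $\infty>N>M>\sqrt t$:
\begin{equation}\label{eq:trim}
A_N=J_N\cap[0,x_{N,M}]\ \text{ if }y_{N,M}\le H,\qquad
A_M=J_M\cap[y_{N,M},\infty)\ \text{ if }x_{N,M}\ge L .
\end{equation}

\subsection{The complete solution}

\begin{theorem}[The optimal study for all parameters]\label{thm:binary}
Let $c\ge0$ and $0\le L<\mu_0<H$. If $[L,H]$ is flat, every study is optimal. Otherwise
\[
\K=\{L\}\cup A_N\cup A_M\cup\{H\}.
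\]
If $\mu_0\in\K$, revealing nothing is optimal. If not, the optimal reports are the nearest points of $\K$ on each side of $\mu_0$. This study is the unique optimum unless one of its reports is an isolated point of $\K$ inside $(L,H)$.
\end{theorem}

\begin{proof}
The flat case is immediate, and $L,H\in\K$ always.

\emph{Step 1: if $\mu\in\K\cap(L,H)$ lies in $I_j$, then $j\in\{N,M\}$.} Let $T$ support the envelope at $\mu$. By Lemma~\ref{lem:tangents}, $T=T_{j,\mu}$ and $j>\sqrt t\ge1$, so $\mu\in J_j$. The function $T-Q$ is strictly concave and is nonpositive at $\mu$. It is nonnegative at every touch point in $[L,H]$. It is also nonnegative at $p_j$, because $T\ge W_j$ on the whole line. So $\mu$ cannot lie strictly between two of these points.

From $p_{j+1}<\mu<p_{j-1}$ we get $M-1\le j\le N+1$. If $j\notin\{N,M\}$, then $M\le N$ and one of the following holds:
\begin{itemize}[leftmargin=2.2em,itemsep=0pt]
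\item $M<j<N$, and $p_{j+1}$ and $p_{j-1}$ both lie in $[L,H]$;
\item $j=N+1$, and $p_j<L<\mu<p_N\le H$;
\item $j=M-1$, and $L\le p_M<\mu<H<p_j$.
\end{itemize}
Each case is a contradiction.

\emph{Step 2: such a $\mu$ lies in $A_j$.} Only the exceptions \eqref{eq:trim} need checking. Write $x,y$ for $x_{N,M},y_{N,M}$, so that $T_{N,x}=T_{M,y}$. Suppose $j=N$, $y\le H$ and $\mu>x$. Then $x<\mu<y$, and \eqref{eq:tangent} gives
\[
T(y)<T_{N,x}(y)=W_M(y)\le W(y),
\]
a contradiction. Likewise, if $j=M$, $x\ge L$ and $\mu<y$, then $T(x)<T_{M,y}(x)=W_N(x)\le W(x)$.

\emph{Step 3: every point of $A_N\cup A_M$ lies in $\K$.} Let $\mu\in A_j\cap(L,H)$ with $j\in\{N,M\}$, and let $T=T_{j,\mu}$. Since $T(\mu)\le W(\mu)$, it suffices to show that $T\ge W$ on $[L,H]$. This holds at both ends. If it fails somewhere, $W-T$ has a positive maximum at an interior point $u$, and a line parallel to $T$ and above it supports $W$ at $u$. By Steps 1 and 2, this line is $T_{i,u}$ with $i\in\{N,M\}$ and $i>\sqrt t$. A parabola has only one tangent of each slope, so $i\ne j$.

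If $i<j$, Lemma~\ref{lem:tangents}(i) gives $\mu>x_{j,i}$ and $H>u>y_{j,i}>p_i$. Hence $i\ge M$, so $i=M$ and $j=N$. This contradicts the first rule in \eqref{eq:trim}. If $i>j$, the lemma gives $\mu<y_{i,j}$ and $L<u<x_{i,j}<p_i$. Hence $i\le N$, so $i=N$ and $j=M$. This contradicts the second rule.

\emph{Step 4: the study.} The envelope is affine across each gap of $\K$, so the stated study is optimal. Let $Z\subseteq[L,H]$ be the set on which a supporting line at $\mu_0$ equals $W$. It is finite by Lemma~\ref{lem:tangents}, and it contains every point of $\K$ in its convex hull. A second optimum exists only if $Z$ has at least three points and $\mu_0$ is interior to that hull. In that case one of the stated reports is also interior to the hull, and so is isolated in $\K$.
\end{proof}

\subsection{The exact range of two-sided blurring}

By Step 1 and Lemma~\ref{lem:tangents}, two interior reports on a nonflat support must be $x_{N,M}$ and $y_{N,M}$. We now say exactly when they occur. Fix $n>m>\sqrt t$, and put
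\[
\phi_j=\frac1{12j^2}-\frac{t}{12m^2n^2},\qquad
\Omega_j=\frac{t\,(j^2-m^2)(j^2-n^2)}{36j^2m^2n^2},
\]
\[
L_{n,m}=\frac{\sigma_{n,m}+\sqrt{\Omega_{n+1}}}{k_{n+1}},\qquad
H_{n,m}=\frac{\phi_{m-1}}{\sigma_{n,m}+\sqrt{\Omega_{m-1}}}.
\]

\begin{corollary}[A necessary and sufficient condition]\label{cor:range}
Let $L<x_{n,m}<\mu_0<y_{n,m}<H$. The study with reports $x_{n,m}$ and $y_{n,m}$ is optimal if and only if
\[
L\ge L_{n,m}\qquad\text{and}\qquad H\le H_{n,m}.
\]
It is uniquely optimal if and only if both inequalities are strict.
\end{corollary}

\begin{proof}
Write $x,y$ for the reports and $T$ for their common tangent. The study is optimal exactly when $T\ge W$ on $[L,H]$. Direct calculation gives
\[
T(u)-W_j(u)=k_ju^2-2\sigma_{n,m}u+\phi_j,\qquad \sigma_{n,m}^2-k_j\phi_j=\Omega_j .
\]
Thus $\{T<W_{n+1}\}$ is an open interval with right end $L_{n,m}$. Since $\phi_{m-1}>0$, the set of $u\ge0$ with $T(u)<W_{m-1}(u)$ is an open interval with left end $H_{n,m}$, whatever the sign of $k_{m-1}$.

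Each side of the claimed equivalence implies $T(x)\ge W_{n+1}(x)$ and $T(y)\ge W_{m-1}(y)$. Hence $x\ge\tau_{n+1}>p_{n+1}$ and $y\le\tau_m<p_{m-1}$. The concave function $T-Q$ is positive at $p_n$ and negative at $x$ and $y$, so it is negative at $p_{n+1}$ and $p_{m-1}$. The first interval above therefore contains $p_{n+1}$, and the second contains $p_{m-1}$.

If $T\ge W$ on $[L,H]$, both intervals miss $[L,H]$, which gives the two bounds. Conversely, the bounds give $[L,H]\subset(p_{n+1},p_{m-1})$, so only the regimes $m-1,\dots,n+1$ occur. They also give $T\ge W_{n+1}$ and $T\ge W_{m-1}$ on $[L,H]$. For $m<j<n$ we have $\sigma_{n,m}<\sigma_{n,j}$, so $T>W_j$ by Lemma~\ref{lem:tangents}(i). Hence $T\ge W$. Equality holds at $x$, at $y$, at an endpoint whose bound is tight, and nowhere else.
\end{proof}

The same intervals settle when the state should be revealed. Write $V_j=W_j-c\mu^2$.

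\begin{corollary}[Full revelation]\label{cor:full}
Full revelation is optimal if and only if, for each $j\in\{N,M\}$ with $2\le j<\infty$,
\[
c\ \ge\ \frac{j^2-1}{3}-\left(\frac{\sqrt{V(L)-V_j(L)}+\sqrt{V(H)-V_j(H)}}{H-L}\right)^{2}.
\]
\end{corollary}

\begin{proof}
Full revelation is optimal exactly when $W$ lies weakly below its chord over $[L,H]$. The inequality says that $J_j$ has at most one point. If it fails, take $\mu$ interior to $J_j$. Then $T_{j,\mu}$ is strictly above the chord at both ends, so $W(\mu)\ge W_j(\mu)$ is above the chord. Suppose it holds for both indices and $[L,H]$ is not flat. By Step 1, the supporting line at any interior point of $\K$ meets $W$ at both $L$ and $H$. So the envelope is the chord.
\end{proof}

\subsection{What the theorem says}

As the prior mean rises, the optimal study passes through at most five phases. All five appear in the main example of Jain and Roy, where $c=0.1$, $L=0.0249$ and $H=0.26$. There $N=4$ and $M=2$, and
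\[
A_4=[0.0266\ldots,\ 3/112],\qquad A_2=[7/48,\ 0.1847\ldots].
\]
Below $A_4$, one report reveals the low state. On $A_4$ the study is silent. Between $A_4$ and $A_2$ it is the study they found. On $A_2$ it is silent again, and above $A_2$ one report reveals the high state. Corollary~\ref{cor:range} gives $L_{4,2}\approx0.024881$ and $H_{4,2}\approx0.280944$, in agreement with the limits they compute for this example.

\section{Allowing Any Prior}\label{sec:prior}

\subsection{Structure and uniqueness}

Let $F$ be arbitrary. The \emph{pooling intervals} of a study $\eta$ are the components of the open set $\{\Phi_\eta>0\}$. Away from them $\eta$ coincides with $F$.

\begin{theorem}[Optimal studies for any prior]\label{thm:prior}
Let $\eta$ be optimal.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item For $j>\sqrt t$, the restriction of $\eta$ to $\bar I_j$ is zero or a single atom.
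\item Each pooling interval $(u_1,u_2)$ that is not flat contains one or two reports. They lie in the set $A_N\cup A_M$ computed for the support $[u_1,u_2]$. If there are two, they are $x_{n,m}$ and $y_{n,m}$ for some $n>m>\sqrt t$, and $[u_1,u_2]\subseteq[L_{n,m},H_{n,m}]$.
\item Suppose $F$ has no atoms. If $\sqrt t$ is not an integer, $\eta$ is the only optimal study. If $\sqrt t=j$, all optimal studies agree outside $\bar I_j$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Merging the reports in $\bar I_j$ is feasible, and $W$ is strictly concave there.

(ii) If $(u_1,u_2)$ contained no report, $\Phi_\eta$ would be convex on it and zero at both ends, so it could not be positive. Take a compact interval $Y\subset(u_1,u_2)$ with a report $\mu$ in its interior. Let $\nu$ be any measure on $Y$ with the same mass and mean as $\eta|_Y$. Replacing $\eta$ by $\eta+\epsilon(\nu-\eta|_Y)$ changes $\Phi_\eta$ only on $Y$, and by $O(\epsilon)$. It is therefore feasible for small $\epsilon$. So $\eta|_Y$, normalized, solves the two-state problem on $Y$, and some line $T\ge W$ on $Y$ equals $W$ at every report interior to $Y$.

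This line is the tangent at $\mu$, so it does not change as $Y$ grows. Hence $T\ge W$ on $[u_1,u_2]$, with equality at every report in $(u_1,u_2)$. Now apply Lemma~\ref{lem:tangents}(ii), Theorem~\ref{thm:binary} and Corollary~\ref{cor:range}.

(iii) Let $\eta_1$ and $\eta_2$ be optimal, with associated functions $\Phi_1$ and $\Phi_2$. Their average $\bar\eta$ is optimal. At a zero $u$ of $\Phi_{\bar\eta}$, each $\Phi_i$ (extended by zero outside $[L,H]$) attains its minimum value $0$. Its one-sided derivatives thus satisfy
\[
F(u)-\eta_i(u-)\le0\le F(u)-\eta_i(u),
\]
and both must vanish. On a nonflat pooling interval of $\bar\eta$, part (ii) shows that $\Phi_1-\Phi_2$ is piecewise linear with at most two kinks. It has zero value and zero slope at both ends, so it is zero throughout. Hence $\Phi_1=\Phi_2$ outside the flat pooling intervals.
\end{proof}

\subsection{How much can blurring gain?}

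\begin{proposition}[The sharp bound]\label{prop:gain}
For every prior, every study leaves the principal at least the fraction $1-\gamma(c)$ of her loss under full revelation, where
\[
\gamma(c)=\max_{j\ge2}\ \frac{j^2-t}{j^2-1}\Bigl(1-\sqrt{1-j^{-2}}\Bigr)\ \le\ \gamma(0)=1-\frac{\sqrt3}{2}.
\]
For each $c$, a two-state prior attains the bound.
\end{proposition}

\begin{proof}
Condition on a report with posterior mean $\mu$ and variance $v$, and write $\ell=-V$. We compare $\ell(\mu)+cv$ with $\E[\ell(B)\mid z]$. If $\mu=0$ or $\mu\ge1/4$, the first is at least the second.

Otherwise $\mu\in I_j$ with $j\ge2$. Put $K=(j^2-1)/3$ and $\pi(u)=(u-\tau_{j+1})(\tau_j-u)$. Expanding \eqref{eq:branch} gives $\ell(u)=u/3-K\pi(u)$ on $\bar I_j$. The same identity in the other regimes gives $\ell(u)\le u/3$ up to $1/4$, and this is clear beyond $1/4$. So $\ell(u)\le u/3-K\max\{\pi(u),0\}$ for all $u\ge0$. Since $\E[\pi(B)\mid z]=\pi(\mu)-v$,
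\[
\E[\ell(B)\mid z]\le\ell(\mu)+Kw,\qquad w\equiv\min\{v,\pi(\mu)\}.
\]
As $K-c=k_j$, the ratio of the two losses is at least $1-k_jw/(\ell(\mu)+Kw)$. Finally,
\[
0\le\frac{w}{\ell(\mu)+Kw}\le\frac{3\pi(\mu)}{\mu}\le3\bigl(\sqrt{\tau_j}-\sqrt{\tau_{j+1}}\bigr)^2=\frac{3\bigl(1-\sqrt{1-j^{-2}}\bigr)}{j^2-1}.
\]
This proves the bound. For the maximizing $j$, silence attains it when $B\in\{\tau_{j+1},\tau_j\}$ and $\mu_0=\sqrt{\tau_j\tau_{j+1}}$.
\end{proof}

At $c=0$ the constant is also sharp against the better of full revelation and silence, a comparison for which Jain and Roy report gains of about $12\%$. Take $B\in\{0,1/4\}$ and $\mu_0=1/12$. Both benchmarks lose $1/36$. The study with reports $0$ and $1/(4\sqrt3)$ loses $\sqrt3/72$.

\section{Allowing Any Smooth Type Density}\label{sec:density}

The results so far rest on the convexity of $Q$ in \eqref{eq:branch}. We now ask whether this is special to the uniform type. Let $f$ be any positive $C^\infty$ density on $[0,1]$.

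\subsection{The index}

Define
\[
s(\theta)=2f(\theta)^{-2/3}\int_0^\theta f^{2/3},\qquad
\alpha(\theta)=\tfrac13f(\theta)^{2/3}\int_\theta^1f^{1/3}.
\]
Let $\kappa=\alpha(0)$, $C_f=\frac13\int_0^1fs$, and
\begin{equation}\label{eq:index}
D_f=\frac4{15}+\frac{\kappa}{5}+\frac{2}{135}f'(1)s(1)^2+\frac{2}{405}\int_0^1\Bigl(\frac{f'}{f}\Bigr)^2s\,(6\alpha-fs)\,d\theta .
\end{equation}
From here on, $\tau_j$, $p_j$ and $I_j=[\tau_{j+1},\tau_j)$ denote the objects supplied by the next lemma.

\begin{lemma}[The value of advice at small conflicts]\label{lem:expansion}
There are $\rho_*>0$ and, for all large $j$, numbers $\tau_{j+1}<p_j<\tau_j$ with
\begin{equation}\label{eq:widths}
p_j\sim\rho_*j^{-2},\qquad \tau_j-p_j\sim p_j-\tau_{j+1}\sim\rho_*j^{-3},
\end{equation}
such that for $\mu\in I_j$ the finest equilibrium is unique and has $j$ messages. The function $V$ is continuous on a neighborhood of zero and smooth on each $\bar I_j$. For some constant $E_f$, uniformly on $\bar I_j$ as $j\to\infty$,
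\begin{align}
V''(\mu)&=-(2\kappa+o(1))\,j^2,\label{eq:concave}\\
V(\mu)&=-C_f\mu+D_f\mu^2+E_f\mu^3-(\kappa+o(1))\,j^2(\mu-p_j)^2+O(j^{-8}).\label{eq:expansion}
\end{align}
\end{lemma}

The proof is in Appendix~\ref{app}. For the uniform density $C_f=D_f=\kappa=1/3$, as in \eqref{eq:branch}. The small error in \eqref{eq:expansion} is needed because the curvature $D_f$ contributes only at order $j^{-6}$ across neighboring regimes.

\subsection{Skipping or no skipping}

\begin{theorem}[The sign of the index decides]\label{thm:density}
Let $c\ge0$ and $c+D_f\ne0$. There are $\bar\mu>0$ and $\epsilon>0$, depending only on $f$ and $c$, such that the following holds whenever $H\le\bar\mu$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item Suppose $c+D_f>0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $B\in\{L,H\}$, no optimal study uses a regime $j$ with $L\le p_{j+1}$ and $p_{j-1}\le H$.
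\item Let $m<n\le\epsilon m^2$ and $\tau_m\le\bar\mu$. There are $x$ interior to $I_n$ and $y$ interior to $I_m$ such that, if $B\in\{L,H\}$ and
\[
\tau_{n+1}\le L<x<\mu_0<y<H\le\tau_m,
\]
the unique optimal study has reports $x$ and $y$. In particular it skips $n-m-1$ regimes and is strictly better than silence and full revelation.
\item If $F$ has no atoms, the optimal study is unique.
\end{enumerate}
\item Suppose $c+D_f<0$. For every prior, all reports of an optimal study lie in one regime or in two adjacent regimes.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $Q(\mu)=-C_f\mu+(c+D_f)\mu^2+E_f\mu^3$. Take $\bar\mu$ small. Then every regime involved has a large index, and on these regimes $Q''$ has the sign of $c+D_f$ and is bounded away from zero. Below, $\delta$ denotes positive constants depending only on $f$ and $c$. By \eqref{eq:widths} and \eqref{eq:expansion},
\begin{equation}\label{eq:three}
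\begin{gathered}
W-Q\le O(j^{-8})\ \text{ on }[0,\tau_{j-1}],\qquad (W-Q)(p_j)=O(j^{-8}),\\
W-Q\le-\delta j^{-4}\ \text{ at both ends of }I_j .
\end{gathered}
\end{equation}

\emph{Part} (i)(a). We claim that for any line $T$,
\begin{equation}\label{eq:key}
T\ge W\text{ at }p_{j+1}\text{ and }p_{j-1}\quad\Longrightarrow\quad T>W\text{ on }\bar I_j .
\end{equation}
Indeed, $T-Q\ge-O(j^{-8})$ at those two points and $(T-Q)''\le-2\delta$. So on $\bar I_j$,
\[
T-Q\ge\delta(\mu-p_{j+1})(p_{j-1}-\mu)-O(j^{-8}).
\]
By \eqref{eq:widths} the product is at least a constant times $j^{-6}$, while $W-Q\le O(j^{-8})$. This proves \eqref{eq:key}. Applying it to a supporting line at $\mu_0$ gives (a).

\emph{Part} (i)(b). Choose a constant $\Gamma$ with $|Q'+C_f|\le(\Gamma-1)m^{-2}$ on $[0,\tau_m]$ for all large $m$. For slopes $\beta$ with $|\beta+C_f|\le\Gamma m^{-2}$ and for $j\in\{m,n\}$, let
\[
G_j(\beta)=\max_{\mu\in\bar I_j}\{W(\mu)-\beta\mu\}.
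\]
By \eqref{eq:three}, the objective at either end of $I_j$ minus the objective at $p_j$ is at most $O(m^{-2}j^{-3})-\delta j^{-4}$. This is negative for $j\le\epsilon m^2$ if $\epsilon$ is small. So the maximizer is interior, and it is unique by \eqref{eq:concave}.

At the largest admissible $\beta$, the slope of $Q(\mu)-\beta\mu$ is at most $-m^{-2}$. Evaluating $G_n$ at $p_n$ and bounding $G_m$ by \eqref{eq:three} gives
\[
G_n-G_m\ge m^{-2}(\tau_{m+1}-p_n)-O(m^{-8})\ge\delta m^{-5}-O(m^{-8})>0 .
\]
At the smallest $\beta$ we get $G_m-G_n\ge m^{-2}(p_m-\tau_n)-O(m^{-8})>0$ in the same way. By continuity, $G_n=G_m$ for some $\beta$. This yields a line $T\ge W$ on $\bar I_n\cup\bar I_m$ that touches $W$ there only at the two maximizers $x$ and $y$.

Applied to chords, \eqref{eq:key} shows that the points $(p_j,W(p_j))$ form a convex polygonal curve. Since $T\ge W$ at $p_n$ and $p_m$, the same holds at every $p_j$ in between. By \eqref{eq:key} again, $T>W$ on all intermediate regimes. So $T\ge W$ on $[\tau_{n+1},\tau_m]$, with equality only at $x$ and $y$, which proves (b).

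\emph{Part} (i)(c). On $[p_j,p_{j-1}]$, $Q$ is within $O(j^{-6})$ of its chord. By \eqref{eq:three}, $W(\tau_j)$ is therefore strictly below the chord of $W$ over that interval. As $W$ is concave on each side of $\tau_j$, its slope must jump up there. Hence a line that lies above $W$ on an interval can touch it at an interior point only tangentially and inside a regime. By \eqref{eq:concave}, the line then lies above $W$ on that whole regime and touches it there once. If it touches in regimes $n>m$, the previous paragraph shows that it touches nowhere in between. So there are at most two interior contacts. The first claim of Theorem~\ref{thm:prior}(ii) and the proof of Theorem~\ref{thm:prior}(iii) use nothing else about $W$ beyond continuity, and (c) follows.

\emph{Part} (ii). Let $u_1$ and $u_2$ be the lowest and highest reports of an optimal study, with $u_2\in I_{j-1}$. Suppose $u_1\le\tau_{j+1}$. Now $Q''\le-2\delta$. By \eqref{eq:three}, the chord of $W$ over $[u_1,u_2]$ has value at most
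\[
Q(p_j)-\delta(p_j-u_1)(u_2-p_j)+O(j^{-8})
\]
at $p_j$. The product is at least a constant times $j^{-6}$, so this value is less than $W(p_j)$. Take small masses of reports near $u_1$ and near $u_2$, in proportions that give mean $p_j$, and merge them. The new study is feasible, and it is strictly better by continuity. Hence $u_1>\tau_{j+1}$, and all reports lie in $I_j\cup I_{j-1}$.
\end{proof}

The order $m^2$ in (i)(b) cannot be improved. For the uniform density, $x_{n,m}\ge\tau_{n+1}$ requires $t\le m^2(2n+1)/((n+1)^2-m^2)$, which forces $n=O(m^2)$.

\subsection{Which densities have which sign?}

\emph{Nondecreasing log-concave densities.} Write $g=\log f$. Concavity gives $g(u)-g(\theta)\le-g'(\theta)(\theta-u)$, so $0\le g's\le3$. The only negative term in \eqref{eq:index} is then at least $-18/405$, and $D_f>2/9$. Part (i) applies for every $c$.

\emph{Truncated exponential densities.} Let $f(\theta)\propto w^{3\theta}$ with $w>0$ and $w\neq1$, and put $u=w^\theta$. Then
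\[
f=\frac{3u^3\log w}{w^3-1},\qquad s=\frac{1-u^{-2}}{\log w},\qquad \alpha=\frac{u^2(w-u)}{w^3-1}.
\]
The integral in \eqref{eq:index} equals $27(3w-4+1/w-2w\log w)/(w^3-1)$, and so
\[
D_f=\frac25+\frac{5w-9+4/w-4w\log w}{15(w^3-1)} .
\]
At $w=1/3$ this is $(5-6\log3)/65<0$. As $w\to0$ it tends to $-\infty$. Thus for every $c$ there is a log-concave density under which no optimal study skips a regime at small conflicts.

\section{Discussion and Conclusion}\label{sec:end}

\subsection{Implications}

\emph{Skipping needs a convex trend.} At small conflicts, the value of advice is a chain of concave arcs for every smooth density. The curvature of the trend along which the arcs lie determines what the principal does with them. With two states and a convex trend, she uses only the outermost regimes that the support allows. With a concave trend, she keeps all reports within two neighboring regimes, however many the support spans.

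\emph{Retained data.} A principal who privately keeps the raw data solves the same problem with $c=0$ \citep[Proposition 5.2]{JR}. All our descriptions of optimal studies apply to her, and at small conflicts the sign of $D_f$ alone decides whether she skips.

\subsection{Limitations}

We maintain quadratic losses, independent states and the finest equilibrium. For general priors, Theorem~\ref{thm:prior} does not give the ends of the pooling intervals in closed form. Theorem~\ref{thm:density} concerns small conflicts, gives no explicit value for $\bar\mu$, and leaves open the single case $c=-D_f$.

\appendix

\section{Proof of Lemma~\ref{lem:expansion}}\label{app}

\subsection{The equilibrium recursion}

Extend $f$ to a smooth positive function on $\mathbb R$ that is constant outside a bounded set, and let $g=\log f$. For a cell with midpoint $\xi$ and signed half-length $r$, define
\[
e(\xi,r)=\frac{\int_{-1}^1ru\,f(\xi+ru)\,du}{\int_{-1}^1f(\xi+ru)\,du},\qquad
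\Lambda(\xi,r)=\frac12\int_{-1}^1(ru-e)^2f(\xi+ru)\,du .
\]
The cell has conditional mean $\xi+e$ and contributes $2r\Lambda$ to the loss. Both functions are smooth and even in $r$, and $|e|<|r|$ for $r\neq0$. With coefficients evaluated at $\xi$,
\begin{equation}\label{eq:cell}
\begin{aligned}
e&=\frac{g'}{3}r^2+e^{(4)}r^4+O(r^6),\qquad e^{(4)}=\frac{g'''}{30}+\frac{2g'g''}{45}-\frac{g'^3}{45},\\
\Lambda&=\frac f3r^2+f\Bigl(\frac{g''}{10}-\frac{g'^2}{90}\Bigr)r^4+O(r^6).
\end{aligned}
\end{equation}

Consider cutoffs $0=b_0<\dots<b_j=1$ with cells $(\xi_i,r_i)$, and write $e_i=e(\xi_i,r_i)$. Every boundary type is indifferent exactly when there are numbers $d_0,\dots,d_j$ with
\begin{equation}\label{eq:rec}
d_{i-1}=r_i+e_i-\mu,\qquad d_i=r_i-e_i+\mu\qquad(1\le i\le j).
\end{equation}
The quantity $r+e(b+r,r)$ is the conditional mean of the cell from $b$ to $b+2r$, minus $b$. It is an increasing bijection of $r\in\mathbb R$ that vanishes at $r=0$. So any $d_0$ and $\mu$ generate a unique solution of \eqref{eq:rec} starting from $b_0=0$. For $\mu>0$, it is a $j$-message equilibrium if and only if $b_j=1$ and $d_0>-\mu$. The last condition says that $r_1>0$, and \eqref{eq:rec} then makes all later $r_i$ positive.

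We need one a priori bound. For cells in $[0,1]$, the function $\log\frac{r-e}{r+e}$ is smooth and vanishes at $r=0$, so it is at least $-2Cr$ for some $C>0$. In an equilibrium, $a_i=r_i+e_i$ therefore satisfies $a_{i+1}\ge\exp(-2Cr_i)a_i+2\mu$. Since $\sum2r_i=1$, we get $a_i\ge\exp(-C)\,(a_1+2(i-1)\mu)$. Summing and using $a_i<2r_i$ gives
\begin{equation}\label{eq:apriori}
j(d_0+\mu)+j(j-1)\mu\le\exp(C).
\end{equation}

\subsection{The regimes and their curvature}

\emph{The limit equation.} Put $h=1/j$, $d_i=hv_i$, $r_i=h\zeta_i$ and $\mu=h^2\rho$. Let $h^2\ell_i$ be the loss from the first $i$ cells, and write $e=r^2\hat e$ and $\Lambda=r^2\hat\Lambda$. By \eqref{eq:apriori}, all equilibria with $j\ge2$ have $(v_0,\rho)$ in one compact set.

The first equation in \eqref{eq:rec} reads $v_{i-1}=\zeta_i+h(\zeta_i^2\hat e-\rho)$. On compact sets and for small $h$, it gives $\zeta_i$ as a smooth function of $(b_{i-1},v_{i-1},\rho,h)$. The increments of $(b,v,\ell)$ are
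\[
h\cdot\bigl(2\zeta_i,\ \ 2\rho-2\zeta_i^2\hat e,\ \ 2\zeta_i^3\hat\Lambda\bigr).
\]
This is a one-step scheme with step $h$ for
\begin{equation}\label{eq:ode}
\dot b=2v,\qquad \dot v=2\rho-\tfrac23g'(b)v^2,\qquad \dot\ell=\tfrac23f(b)v^3,\qquad b(0)=\ell(0)=0 .
\end{equation}
Since $s'=2-\frac23g's$ and $s(0)=0$, solutions satisfy
\begin{equation}\label{eq:energy}
v^2=v_0^2\bigl(f(0)/f(b)\bigr)^{2/3}+\rho\,s(b).
\end{equation}
In particular $v^2=O(1+|b|)$, so they exist for all time.

We use the convergence theorem for one-step schemes \citep[Section II.3]{HNW}. It says that if $y_i=y_{i-1}+hG(y_{i-1},h)$ with $G$ smooth, then $y_i$ is within $O(h)$ of the solution of $\dot y=G(y,0)$ at time $ih\le1$. This holds uniformly over compact sets of initial values whose solutions exist up to time one. Treat $\rho$ as a constant coordinate, and apply the theorem to the scheme together with its first and second derivatives in the initial value. It follows that $(b_j,\ell_j)\to(b(1),\ell(1))$ in $C^2$ as functions of $(v_0,\rho)$ on compact sets. It also follows that $r_i=O(1/j)$ uniformly.

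\emph{Solving $b_j=1$.} Define $\rho_*$ by $\sqrt{\rho_*}=\int_0^1d\theta/(2\sqrt{s})$. If $v_0\ge0$ and $\rho>0$, then $v>0$ at all positive times. By \eqref{eq:energy}, the time $\int_0^1db/(2v)$ needed to reach $b=1$ is strictly decreasing in both $v_0$ and $\rho$. It equals one at $(0,\rho_*)$. Hence
\begin{equation}\label{eq:only}
(0,\rho_*)\text{ is the only solution of }b(1)=1\text{ with }v_0\ge0\text{ and }\rho\ge\rho_* .
\end{equation}
At this point, both partial derivatives of $b(1)$ equal $\dot b(1)/(2\rho_*)>0$. For $v_0$, this holds because $(\dot b,\dot v)$ solves the linearized equation with initial value $(0,2\rho_*)$. For $\rho$, it holds because multiplying $\rho$ by $\lambda^2$ speeds up $b$ by the factor $\lambda$.

By the implicit function theorem, there is a fixed small box around $(0,\rho_*)$ in which, for large $j$, the solutions of $b_j=1$ form a smooth graph $v_0=\nu_j(\rho)$. Moreover $\nu_j\to\nu$ in $C^2$, where $\nu(\rho_*)=0$, $\nu'(\rho_*)=-1$ and $\nu'<-1/2$. Call this graph the $j$th branch.

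\emph{Thresholds.} Along the $j$th branch, both $d_0=\nu_j(j^2\mu)/j$ and $d_0+\mu$ are strictly decreasing in $\mu$. Let $p_j$ and $\tau_j$ be their zeros. Then $j^2p_j$ and $j^2\tau_j$ tend to $\rho_*$, and the branch is an equilibrium exactly when $\mu<\tau_j$.

At $\mu=\tau_{j+1}$, the $(j+1)$th branch has $r_1=0$ and $d_1=\mu$. Deleting its empty cell leaves a $j$-message equilibrium with $d_0=\mu$ and the same loss. Its coordinates $(v_0,\rho)$ tend to $(0,\rho_*)$, so it lies on the $j$th branch. Thus $d_0$ falls from $\mu$ to $-\mu$ across $\bar I_j$, and there
\begin{equation}\label{eq:d0}
d_0=-(1+o(1))\,j\,(\mu-p_j).
\end{equation}
This gives \eqref{eq:widths}.

For large $j$, every $j$-message equilibrium with $\mu\ge\tau_{j+1}$ lies on the $j$th branch. Otherwise, by \eqref{eq:apriori} and $v_0>-\rho/j$, a sequence of exceptions would have a limit point contradicting \eqref{eq:only}. So for $\mu\in I_j$ there is exactly one equilibrium with $j$ messages. There is none with $i>j$ messages, because $\mu\ge\tau_i$. The losses on adjacent branches agree at the thresholds and are $O(j^{-2})$, so $V$ is continuous.

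\emph{Curvature.} On $\bar I_j$ we have $V(\mu)=-j^{-2}U_j(j^2\mu)$, where $U_j(\rho)$ is $\ell_j$ along the branch. By \eqref{eq:ode} and \eqref{eq:energy}, $U_j$ converges in $C^2$ to
\[
\tfrac13\int_0^1fv^2\,db=\kappa\,\nu(\rho)^2+C_f\rho .
\]
The second derivative of this limit at $\rho_*$ is $2\kappa$, which proves \eqref{eq:concave}.

\subsection{Summing the loss}

We write each cell's loss as a difference, so that the sum telescopes. Let $O_k$ stand for $O((r^2+\mu)^k)$, and put $\omega=\mu-e(\xi,r)$. For a polynomial $\Psi(b,S,\mu)$ in $(S,\mu)$ with coefficients smooth in $b$, set
\[
\Delta\Psi=\frac{\Psi\bigl(\xi+r,(r+\omega)^2,\mu\bigr)-\Psi\bigl(\xi-r,(r-\omega)^2,\mu\bigr)}{2r}.
\]
The numerator is odd in $r$. So $\Delta\Psi$ is smooth and even in $r$, and has a Taylor expansion in $(r^2,\mu)$. If $\Psi$ is homogeneous of degree $k$ in $(S,\mu)$, the binomial theorem and \eqref{eq:cell} give
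\[
\Delta\Psi=(\mathcal D\Psi)(\xi,r^2,\mu)+O_{k+1},\qquad \mathcal D=\partial_b+\bigl(2\mu-\tfrac23g'S\bigr)\partial_S .
\]
For $R$ homogeneous of degree $k$, the equation $\mathcal D\Psi_k=-R$ is a linear system of ordinary differential equations for the coefficients of $\Psi_k$. It has a solution that vanishes at $b=1$. Removing the terms of degree one, two and three in turn, we obtain $\Psi=\Psi_1+\Psi_2+\Psi_3$ with
\[
\Lambda+\Delta\Psi=O_4,\qquad \Psi(1,\cdot,\cdot)=0 .
\]

Multiply by $2r_i$ and sum over the cells at $\mu\in\bar I_j$. By \eqref{eq:rec}, $r_i-\omega_i=d_{i-1}$ and $r_i+\omega_i=d_i$, so the terms in $\Psi$ telescope. Since $r_i^2+\mu=O(j^{-2})$ and $\sum2r_i=1$,
\begin{equation}\label{eq:telescope}
-V(\mu)=\Psi(0,d_0^2,\mu)+O(j^{-8}).
\end{equation}

The first equation is $\mathcal D\Psi_1=-fS/3$. As $\alpha'=\frac23g'\alpha-\frac13f$, its solution is $\Psi_1=\alpha S+2\mu\int_b^1\alpha$. Integrating $(\alpha s)'=2\alpha-fs/3$ shows that $2\int_0^1\alpha=C_f$. Because $|d_0|\le\mu$,
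\[
\Psi(0,d_0^2,\mu)=C_f\mu+\Psi_2(0,0,1)\mu^2+\Psi_3(0,0,1)\mu^3+(\kappa+O(\mu))\,d_0^2 .
\]
With \eqref{eq:d0} and \eqref{eq:telescope}, this gives \eqref{eq:expansion} once we show that $\Psi_2(0,0,1)=-D_f$.

\subsection{Computing the index}

Taylor expansion gives
\[
\Delta\Psi_1=\Bigl(\alpha'+\frac{\alpha'''}6r^2\Bigr)(r^2+\omega^2)+(2\alpha+\alpha''r^2)\,\omega-\Bigl(2\alpha+\frac{\alpha''}3r^2\Bigr)\mu+O_3 .
\]
By \eqref{eq:cell}, $\Lambda+\Delta\Psi_1=R_2r^4+R_1r^2\mu+\alpha'\mu^2+O_3$, where
\[
R_2=f\Bigl(\frac{g''}{10}-\frac{g'^2}{90}\Bigr)+\frac{\alpha'''}6-\frac{\alpha''g'}3+\frac{\alpha'g'^2}9-2\alpha e^{(4)},\qquad
R_1=\frac23(\alpha''-g'\alpha').
\]
Differentiating the equation for $\alpha'$ gives
\begin{align*}
\alpha''&=\alpha\bigl(\tfrac23g''+\tfrac49g'^2\bigr)-\tfrac59fg',\\
\alpha'''&=\alpha\bigl(\tfrac23g'''+\tfrac43g'g''+\tfrac8{27}g'^3\bigr)-f\bigl(\tfrac79g''+\tfrac{19}{27}g'^2\bigr).
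\end{align*}
With $\chi=g''-\frac23g'^2$, it follows that
\[
R_2=\tfrac2{45}\alpha\bigl(\chi'-\tfrac23g'\chi\bigr)-\tfrac4{135}f\chi,\qquad
R_1=\alpha\bigl(\tfrac49g''-\tfrac4{27}g'^2\bigr)-\tfrac4{27}fg' .
\]
Along the curve $S=s(b)$, $\mu=1$, the operator $\mathcal D$ is the total derivative in $b$. Therefore
\[
\Psi_2(0,0,1)=\int_0^1\bigl(R_2s^2+R_1s+\alpha'\bigr)\,db .
\]
The equations for $\alpha'$ and $s'$ give
\begin{align*}
(\alpha s^2\chi)'&=\alpha s^2\bigl(\chi'-\tfrac23g'\chi\bigr)+4\alpha s\chi-\tfrac13fs^2\chi,\\
(\alpha sg')'&=\alpha sg''+2\alpha g'-\tfrac13fsg',\\
(fs^2g')'&=fs^2\bigl(g''-\tfrac13g'^2\bigr)+4fsg'.
\end{align*}
Let $X=\frac2{45}\alpha s^2\chi+\frac4{15}\alpha sg'+\frac15\alpha-\frac2{135}fs^2g'$. Comparing terms,
\[
R_2s^2+R_1s+\alpha'=X'-\tfrac4{15}f-\tfrac2{405}\,g'^2s\,(6\alpha-fs).
\]
Since $s(0)=\alpha(1)=0$, we have $X(0)=\kappa/5$ and $X(1)=-\frac2{135}f'(1)s(1)^2$. Integrating over $[0,1]$ gives $\Psi_2(0,0,1)=-D_f$, with $D_f$ as in \eqref{eq:index}.\qed

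\end{document}
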